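\documentclass[12pt,a4paper,leqno]{article}
\usepackage{fullpage,amsmath,amsthm,amsfonts,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{Defi}{Definition}[section]
\newtheorem{Rem}[Defi]{Remark}
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Xiao's conjecture for trigonal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract}.
We prove the modified Xiao conjecture $q_f\le g/2+1$ for all non-isotrivial
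fibred surfaces with trigonal general fibre. The same bound is false for the
rank of the flat part of the Hodge bundle, and we classify the trigonal
families that violate it: they are pulled back from the cyclic covers
$y^N=x(x-1)(x-t)$. It follows that the conjecture holds in Clifford index at
most one, and that there are no maximally irregular fibrations of fibre genus
$g\ge5$.

{\bf Mathematics Subject Classification 2020.} 14D06, 14D07, 14H51, 14J29

{\bf Key words}. fibred surface, relative irregularity, fixed part,
trigonal curve, flat unitary bundle}
\end{quote}

\section*{Introduction}

Let $f:S\to B$ be a non-isotrivial fibred surface of fibre genus $g$. Its
relative irregularity $q_f=q(S)-g(B)$ is the dimension of the fixed part of the
Jacobians of the fibres. Xiao proved $q_f\le(5g+1)/6$ (\cite{Xi87a}), and
$q_f\le(g+1)/2$ if $B=\PP^1$ (\cite{Xi87b}). He expected the second bound to
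hold over any base. After the counterexamples in \cite{Pi92} and \cite{AP16},
Barja, Gonz\'alez-Alonso and Naranjo (\cite{BGN18}) proposed the
{\em modified Xiao conjecture}
$$q_f\le \frac g2+1 .$$
They proved it for fibres of maximal Clifford index. It is also known for
hyperelliptic and bielliptic fibres (\cite{Ca98}) and for plane quintics
(\cite{FNP18}). The first case left open by these results is that of trigonal
fibres. It is also the obstacle to answering the question at the end of
M\"oller's paper \cite{Mo02}, whether {\em maximally irregular} fibrations,
those with $q_f=g-1$, exist for $5\le g\le7$.

The trigonal case has a particular difficulty. The available methods bound the
rank $u\ge q_f$ of the flat part of the Hodge bundle (see \cite{GST19}). But
Catanese and Dettweiler (\cite{CD16}) and Lu (\cite{Lu19}) found trigonal
families, cyclic covers of the line, with $u$ close to $2g/3$. So no bound on $u$ can
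prove the conjecture. We show that these families are the only ones of their kind.

\medskip\noindent
{\bf Theorems \ref{class} and \ref{xiao}.} {\it A non-isotrivial trigonal
fibration with $u>g/2+1$ is, up to finite base change, a pullback of a family
$y^N=x(x-1)(x-t)$. Every non-isotrivial trigonal fibration satisfies
$q_f\le g/2+1$.}

\medskip
The first statement is local on the base. The rational structure of the fixed
part enters only in passing from the first statement to the second. For fibres of
gonality at least four we prove nothing new, and the general conjecture remains open.

We use several known ideas. The lifting of flat sections to closed $1$-forms
and the wedge products of the lifts come from \cite{CP95} and \cite{PT20}.
Lemma \ref{cdf} is an algebraic form of the tubular Castelnuovo--de Franchis
theorem of \cite{GST19}. Taking traces of $2$-forms along a pencil to get an
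isotropic subspace is an argument from the study of gonality in abelian
varieties, see \cite{Vo18}. First order trigonal deformations of rank one are studied in
\cite{BPZ}. The new ingredients are a local analysis of all iterates of the
Gauss--Manin connection, and a degree count which forces a wave equation for the
discriminant of the triple cover.

In \S1 we state the results. In \S2 we write the Gauss--Manin connection in
terms of an operator $\Gamma$ of rank two over the function field of the pencil.
\S3 determines the singularities of $\Gamma$, and \S4 contains the proof of the
classification. In \S5 we compute the invariants of the cyclic families and
deduce the other statements.

\subsubsection*{Notation}
All surfaces are smooth, projective and complex, and $g\ge2$. A fibration is
{\em trigonal} if its general fibre has gonality three. We write $c_f$ for the
Clifford index of the general fibre.

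\section{The fixed part and the flat part}

\begin{Defi}
The {\em flat part} of $f$ is the largest subbundle of the Hodge bundle
$f_*\omega_{S/B}$, over the locus of smooth fibres, that is stable under the
Gauss--Manin connection. We denote its rank by $u$.
\end{Defi}

The number $u$ is invariant under finite base change. For semistable $f$ it is
the rank of the unitary summand in Fujita's decomposition (\cite{GST19}, \S2).
The holomorphic forms of the fixed part are flat, so $q_f\le u$.

For $N\ge4$ let $C_{N,t}$ be the smooth projective model of
$$y^N=x(x-1)(x-t).$$
The function $y$ has degree three. The genus is $N-2$ if $3\mid N$ and $N-1$
otherwise.

\begin{Thm}\label{class}
Let $f$ be a non-isotrivial trigonal fibration. Then $u>g/2+1$ if and only if
the geometric generic fibre is isomorphic to $C_{N,t}$, where $t$ is a
non-constant algebraic function on $B$ and $N\in\{9,10\}$ or $N\ge12$.
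In this case $u\le(2g+1)/3$ and $q_f\le g/2$.
\end{Thm}

\begin{Thm}\label{xiao}
Every non-isotrivial trigonal fibration satisfies $q_f\le g/2+1$.
\end{Thm}

\begin{Cor}\label{cor}
The modified Xiao conjecture holds if $c_f\le1$. Every non-isotrivial
fibration of genus $g\ge5$ satisfies $u\le g-2$. There is no fibration with
$q_f=g-1$ and $g\ge5$.
\end{Cor}

\begin{Rem}{\rm
Pirola's examples (\cite{Pi92}), with $g=4$ and $q_f=3$, give equality in
Theorem \ref{xiao}. The coefficient $1/2$ is optimal for large $g$ as well. Let
$\ph:D\to\PP^1$ be a triple cover of genus $h\ge2$, totally ramified over
$\infty$. The double covers $y^2=\ph-t$ of $D$ form a non-isotrivial trigonal
family with $g=2h+1$ and $q_f\ge h$.}
\end{Rem}

\section{The Gauss--Manin connection of a trigonal family}

{\em In \S\S2--4 we assume that $f$ is non-isotrivial and trigonal, and that}
\begin{equation}\label{hyp}
2u\ge g+3 .
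\end{equation}
Torelli's theorem gives $u<g$, hence $g\ge5$ and $u\ge4$.

Fix a derivation $\delta\ne0$ of $\CC(B)$ over $\CC$ and let $k$ be a
differential closure. Thus $k$ is algebraically closed, its constants are
$\CC$, and every linear differential system has a full set of solutions in
$k$. Let $C/k$ be the generic fibre. It is not defined over $\CC$. Let
$\ph:C\to\PP^1_k$ have degree three, and put $L=k(C)$, $F=k(\ph)$ and
$L_0=\ker\Tr_{L/F}$. Let $\pa=d/d\ph$, and extend $\delta$ to $L$ by
$\delta\ph=0$. The two derivations commute.

We identify $m\in L$ with the form $m\,d\ph$. The Gauss--Manin connection
$\nabla$ is induced by $m\mapsto\delta m$ on forms of the second kind modulo
exact forms. Put
$$W=\{m\in H^0(\omega_C):\nabla m\in H^0(\omega_C)\},$$
and let $V\subset W$ be the largest $\nabla$-stable subspace of
$H^0(\omega_C)$. Then $\dim V=u$. We set
$$d=\dim W,\qquad c=d-u,\qquad \rho=g-d .$$
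In this notation \eqref{hyp} reads
\begin{equation}\label{hyp2}
d\ge\rho+2c+3 .
\end{equation}

For $z\in k$ put $x=\ph-z$, $\dot z=\delta z$ and
$\delta_z=\delta+\dot z\pa$. At $z=\infty$ we first replace $\ph$ by $1/\ph$.
An element of $L$ has three expansions as a Puiseux series in $x$, one on each
sheet, and $\delta_z$ acts on their coefficients. We normalise $\ord x=1$. A
form is {\em holomorphic} over $z$ if its expansions have order $>-1$, and a
function is {\em regular} over $z$ if they have order $\ge0$. The holomorphic
forms of trace zero make up a bundle $\cK$ on $\PP^1$ of rank two and degree
$g-2$, with $H^0(\cK)=H^0(\omega_C)$.

For $m\in W$ there is a unique $n\in L_0$ with
\begin{equation}\label{gm}
\nabla m=\delta m-\pa n=\delta_zm-\pa(n+\dot zm).
\end{equation}
The right hand side is holomorphic over $z$ exactly if $n+\dot zm$ is regular.
Hence $W=H^0(\cP)$, where $\cP$ is the bundle of pairs $(m,n)\in L_0^2$ with
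$m$ holomorphic and $n+\dot zm$ regular over each $z$. For two local sections of
$\cP$ the form
$$\mu\big((m,n),(m',n')\big)=mn'-m'n$$
is holomorphic.

\begin{Lemma}\label{cdf}
The pairing $\mu$ does not vanish identically on $W$.
\end{Lemma}

\noindent{\bf Proof:}
Otherwise there is $v\in L$ with $n=vm$ for all $m\in W$. Put $D=\delta-v\pa$
and choose a horizontal basis $m_1,\dots,m_u$ of $V$. Then $Dm_i=(\pa v)m_i$,
so the ratios $m_i/m_1$ lie in the field $M=\ker D\subset L$. This field of
constants is linearly disjoint from $k$ over $\CC$, and $M\neq\CC$. It is
therefore the function field of a complex curve $Y$. The map $C\to Y_k$ has
degree at least two, since $C$ is not defined over $\CC$. For
$y\in M\smallsetminus\CC$ we have $D(\pa y)=(\pa v)\pa y$, so $m_i/\pa y\in M$.
Thus the $m_i$ are pullbacks of holomorphic forms on $Y$, and
$u\le g(Y)\le(g+1)/2$. This contradicts \eqref{hyp}.
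\hfill$\Box$

\begin{Prop}\label{gamma}
There are $\gamma\in F$ and $0\ne\zeta\in L_0$ such that every pair
$(m,n)\in W$ satisfies $n=\Gamma m$, where
$$\Gamma m=(\gamma+\zeta)m-\tau(m),\qquad \tau(m)=\tfrac13\Tr(\zeta m).$$
The minimal equation of $\zeta$ is $\zeta^3-3\Delta\zeta-2R=0$ with
$\Delta,R\in F$ and $\Delta\ne0$. The subsheaf
$$\cW=\{m\in\cK:(\Gamma+\dot z)m\text{ is regular over each }z\}$$
has colength $\rho$ in $\cK$, and $H^0(\cW)=W$. Moreover
$\cW\cong\cO(d_1-1)\oplus\cO(d_2-1)$ with $1\le d_1\le d_2$ and $d_1+d_2=d$.
\end{Prop}

\noindent{\bf Proof:}
The trace of a holomorphic form is zero. So the $F$-span $\Lambda\subset L_0^2$
of $W$ is isotropic for the symplectic form $\Tr\mu$. By Lemma \ref{cdf} it has
dimension two. The bundle $\cW=\cP\cap\Lambda$ is generically generated by
$H^0(\cW)=W$, so it splits as stated. The pairing $\mu$ gives a non-zero map
\begin{equation}\label{mu}
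\mu:\det\cW=\cO(d-2)\longrightarrow\cK .
\end{equation}

Suppose that the first projection of $\Lambda$ is a line $Fm_0$. Then $\Lambda$
contains some $(0,n_0)\neq0$, and $n_0\notin F$ because $\Tr n_0=0$. We have
$W\subset Fm_0$, while \eqref{mu} provides $d-1$ independent holomorphic forms
in $Fm_0n_0$. So $g\ge2d-1$, contrary to \eqref{hyp}.

Hence $\Lambda$ is the graph of an endomorphism $\Gamma$ of $L_0$, symmetric for
the trace form. The symmetric endomorphisms form a space of dimension three,
and the formula in the statement parametrises them bijectively by
$(\gamma,\zeta)\in F\oplus L_0$. We have $\zeta\ne0$ because $\mu\ne0$. The first
projection identifies $\cW$ with the stated subsheaf of $\cK$, whose colength
is $(g-2)-(d-2)=\rho$. Finally, if $\Delta=0$, then $L/F$ is cyclic. Its Galois
group commutes with $\delta$ and $\pa$, hence with $\Gamma$. It therefore fixes
$\zeta$, which is absurd.
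\hfill$\Box$

\medskip
Let $\cL=\cW\cap\ker\tau$. This is a line subbundle of $\cW$, and we write
$\deg\cL=\ell-1$. Put $A=V\cap\ker\tau$.

\begin{Lemma}\label{num}
We have $\rho\ge1$, and the following hold.
\begin{itemize}
\item[i)] At every point $z$, two consecutive integers occur as vanishing
orders of sections of $\cL$ that belong to $A$.
\item[ii)] $u\ge2c+4$.
\item[iii)] $u\ge d_2+2$.
\end{itemize}
\end{Lemma}

\noindent{\bf Proof:}
i) We have $\mu(m,m')=m'\tau(m)-m\tau(m')$, so the image of \eqref{mu} lies in
$\ker\tau$. Hence the line bundle $\cK/(\cK\cap\ker\tau)$ has degree at most
$\rho$. It contains $\cW/\cL$. With \eqref{hyp2} this gives
$$\ell\ge d-\rho-1\ge2c+2 .$$
Thus $\dim A\ge\ell-c\ge\ell/2+1$. The vanishing orders lie in
$\{0,\dots,\ell-1\}$, and i) follows.

ii) From \eqref{mu} we get $3(d-2)\le2g-2$, that is, $d\le2\rho+4$. Suppose
that equality holds. After a constant change of $\ph$, the point $\infty$ is
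unramified. Let $(m_i,n_i)$ be the section of the summand $\cO(d_i-1)$ that
vanishes to order $d_i-1$ at $\infty$. Then $\mu=m_1n_2-m_2n_1$ has divisor
exactly $(d-2)\ph^*\infty$. The functions $h_1=-m_2/\mu$ and $h_2=m_1/\mu$ have
poles only over $\infty$, of order at most $d_1-1$ and $d_2-1$ respectively,
and $h_1n_1+h_2n_2=1$. The residue theorem for the form
$h_i(\delta m_i-\pa n_i)\,d\ph$ gives
$$(d_i-1)\Tr(h_in_i)(\infty)=0 .$$
If $d_i=1$, then $h_i\in k$ and $\Tr(h_in_i)=0$ anyway. We obtain
$\Tr 1=0$, a contradiction.

So $d\le2\rho+3$, and $d\ge4$ gives $\rho\ge1$. With \eqref{hyp2} we find
$d\ge4c+3$, that is, $u\ge3c+3$. Since $u\ge4$, this implies ii).

iii) Let $m$ and $hm$ be non-zero elements of $A$, with $h\in F$. By \eqref{gm},
$$\tau(\nabla(hm))=h\,\tau(\nabla m)-(\pa h)\,\tau(\zeta m).$$
Here $\tau(\zeta m)\ne0$, since $m$ cannot be orthogonal to all of
$1,\zeta,\zeta^2$. So the $k$-linear map $\tau\circ\nabla:A\to\tau(V)$ has a
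kernel of dimension at most one. Therefore
$$u=\dim A+\dim\tau(V)\le2\dim\tau(V)+1\le2h^0(\cW/\cL)+1=2(d-\ell)+1 .$$
Suppose $u\le d_2+1$. Then $d_1\le c+1<\ell$, so the projection
$\cW\to\cO(d_1-1)$ kills $\cL$, and $d-\ell=d_1$. This gives $u\le2c+3$,
contrary to ii).
\hfill$\Box$

\section{The singularities of $\Gamma$}

Let $\rho_z$ be the length of $\cK/\cW$ at $z$, and let $Z$ be the set where
$\rho_z>0$.

\begin{Prop}\label{local}
If $z\in Z$, then $\gamma+\dot z$ and $\Delta$ vanish at $z$.
\end{Prop}

We first diagonalise $\Gamma$ near a point $z$. Let $\varepsilon$ be a primitive cube root of
unity, and write the three expansions of $m\in L_0$ as
$\varepsilon^im_++\varepsilon^{-i}m_-$. Then $\zeta_+\zeta_-=\Delta$,
$\zeta_+^3+\zeta_-^3=2R$, and
$$(\Gamma m)_\pm=\gamma m_\pm+\zeta_\mp m_\mp,\qquad
\tau(m)=\zeta_+m_-+\zeta_-m_+ .$$
Choose $r$ with $r^4=\zeta_+/\zeta_-$ and put $w=\zeta_+/r^2$, so that
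$w^2=\Delta$. We number the sheets so that $\eta=\ord r\le0$. Put
$$y_\pm=r^{\pm1}m_\pm,\qquad m_1=y_++y_-,\qquad m_2=y_+-y_- .$$
The operator $\Gamma+\dot z$ multiplies $m_1$ and $m_2$ by
$\lambda_1=\gamma+\dot z+w$ and $\lambda_2=\gamma+\dot z-w$. With
$D_i=\delta_z-\lambda_i\pa$, formula \eqref{gm} becomes
\begin{equation}\label{sys}
\begin{aligned}
(\nabla m)_1&=\delta_zm_1-\pa(\lambda_1m_1)-(D_2\log r)\,m_2,\\
(\nabla m)_2&=\delta_zm_2-\pa(\lambda_2m_2)-(D_1\log r)\,m_1 .
\end{aligned}
\end{equation}
For $m\in\ker\tau$ the vector $(y_+,y_-)$ is proportional to $(r^3,-r^{-3})$.

If $\eta<0$, then $\zeta_+^3$ and $\zeta_-^3$ are roots of different orders of
a quadratic equation over $k((x))$, so they lie in $k((x))$. In this case the
completion of $L_0$ is given by $m_\pm\in\zeta_\pm k((x))$. The point $z$ is
unramified if $\ord\zeta_+\in\ZZ$ and totally ramified otherwise. Conversely, a
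totally ramified point has $\eta\ne0$.

\medskip\noindent{\bf Proof of Prop.\ \ref{local}:}
Suppose that the assertion fails. Choose the sign of $w$ such that
$\ord\lambda_1\le\ord\lambda_2$. Then $p=-\ord\lambda_1\ge0$ and
$p\in\frac12\ZZ$. Put $e=p+1$, and let $l_i$ be the coefficient of $x^{-p}$ in
$\lambda_i$, so $l_1\ne0$. Define the {\em weighted order}
$$o(m)=\min(\ord m_1,\ord m_2)=\min(\ord y_+,\ord y_-).$$
If $(m_1,m_2)$ has leading term $(a_1,a_2)x^s$, then \eqref{sys} shows that
$\nabla m$ equals
\begin{equation}\label{T}
-\big((s-p)l_1a_1-\eta l_2a_2,\ (s-p)l_2a_2-\eta l_1a_1\big)\,x^{s-e}
\end{equation}
up to terms of higher order. We call this map on leading terms $T$. Let
$(b_+,b_-)x^{s-p}$ be the term of order $s-p$ of $(\Gamma+\dot z)m$ in the
coordinates $y_\pm$. In these coordinates \eqref{T} reads
\begin{equation}\label{T2}
-\big((s-p-\eta)b_+,\ (s-p+\eta)b_-\big)\,x^{s-e}.
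\end{equation}
Since $V$ is $\nabla$-stable, $T$ preserves the leading terms of elements of
$V$. Their orders are bounded below, so each of them is killed by a power of $T$.

\smallskip
{\it Case 1: $\eta=0$ and $p>0$.} If $l_2\ne0$, then $T$ is injective for
$s\ne p$. Hence $o(m)\in p+e\ZZ$ for $0\neq m\in V$. As $e>1$, this contradicts
Lemma \ref{num} i).

Let $l_2=0$. On $\ker\tau$ we have $m_1/m_2=(r^6-1)/(r^6+1)$. Here
$r^6\ne\pm1$, because $\zeta_+^3\ne\zeta_-^3$. Put $\nu=\ord(r^6-1)\ge0$. Then
$\ord\delta_z\log r\ge\nu$ and $\ord\pa\log r\ge\nu-1$, so
$$\ord D_2\log r>\nu-e,\qquad \ord D_1\log r\ge-e .$$
Consider the property
$$m_1\ne0\quad\text{and}\quad\ord m_1\le\ord m_2+\nu .$$
It holds for non-zero $m\in A$. If it holds for $m\in V$, and $s=\ord m_1\ne p$,
then \eqref{sys} gives $\ord(\nabla m)_1=s-e$ and
$\ord(\nabla m)_2\ge s-\nu-e$. So it holds for $\nabla m$ too. It follows that
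$\ord m_1\in p+e\ZZ$ for $0\ne m\in A$, again contrary to Lemma \ref{num} i).

\smallskip
{\it Case 2: $\eta=0$ and $p=0$.} Now $\gamma$ and $\zeta$ are regular, and
$o$ is the usual order. Since $z\in Z$, the point $z$ is ramified, necessarily
at a single simple ramification point $P$. On the three sheets, leading terms of
integral order are multiples of $\mathbf v'=(-2,1,1)$, and the others are
multiples of $\mathbf v=(0,1,-1)$. The constant term of $\Gamma+\dot z$ multiplies
$\mathbf v$ by
\begin{equation}\label{speed}
l=\gamma(z)+\dot z+\zeta(P).
\end{equation}
The completed stalk of $\cK$ has the basis $\mathbf v'$, $x^{-1/2}\mathbf v$, so $z\in Z$
means $l\ne0$. Then $T(x^s\mathbf v)=-sl\,x^{s-1}\mathbf v$ is non-zero for all
$s\in\frac12+\ZZ$. Hence the non-zero elements of $V$ have integral order, with at most one
leading term, up to scalars, in each order. An element of order $\ge d_2$ lies in
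$H^0(\cW(-d_2z))=0$. So $u\le d_2$, contrary to Lemma \ref{num} iii).

\smallskip
In the remaining cases $\eta<0$. The leading term of an element of $A$ then
involves only $y_+$, that is, $a_1=a_2$.

\smallskip
{\it Case 3: $\eta<0$ and $l_2=0$.} Start from $0\ne m\in A$ and apply $\nabla$
repeatedly. By \eqref{T} the coefficient $a_1$ stays non-zero until $s=p$. The
next element has leading term $(0,\eta l_1a_1)x^{-1}$. For this element
$\ord m_-=-1+\eta$, so it is not holomorphic. This is a contradiction.

\smallskip
{\it Case 4: $\eta<0$ and $l_1=l_2$.} By \eqref{T2}, the map $T$ preserves the
direction $y_+$ and kills it only for $s=p+\eta$. So the weighted orders of $A$
lie in $p+\eta+e\ZZ$, and Lemma \ref{num} i) forces $p=0$. Moreover $V$ contains an
element with $\ord m_+=0$, so $z$ is unramified. For this element $m_-$ and
$(\gamma+\dot z)m_-+\zeta_+m_+$ are regular. Hence $\zeta_+$ is regular, and so
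is $\zeta_-$, which has larger order. This contradicts $z\in Z$.

\smallskip
{\it Case 5: $\eta<0$, $l_2\ne0$ and $l_1\ne l_2$.} Here $\ord w=-p$. By
\eqref{T2}, the map $T$ is injective except in two orders. In order $p-\eta$ its
kernel is the line $b_+=0$, and in order $p+\eta$ it is the line $b_-=0$. So
the weighted orders of $V$, counted with multiplicity, are among the terms of
the two sequences
$$p-\eta+je\qquad\text{and}\qquad p+\eta+je\qquad(j\ge0).$$
The second sequence is needed only if its kernel vector is a leading term in $V$.

If $o(m)\ge p-\eta+d_2$, then $m/x^{d_2}$ and $(\Gamma+\dot z)m/x^{d_2}$ are
regular over $z$. For $m\in V$ this implies $m\in H^0(\cW(-d_2z))=0$. So the first sequence
contributes at most $\lceil d_2/e\rceil\le d_2$ to $u$. By Lemma \ref{num}
iii), there is thus an $m\in V$ with $o(m)=p+\eta$ and $b_-=0$. The component
$((\Gamma+\dot z)m)_+$ has order $0$, so $z$ is unramified. Since
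$l_1\ne l_2$, the leading term of $m$ involves $y_-$. Hence $p+2\eta=\ord m_-$ is a
non-negative integer. In particular $p>0$ and $-2\eta\le p$. For $p\ge1$ we obtain
$$u\le\Big\lceil\frac{d_2}{p+1}\Big\rceil+\Big\lceil\frac{d_2+p}{p+1}\Big\rceil
\le\Big\lceil\frac{d_2}2\Big\rceil+\Big\lceil\frac{d_2+1}2\Big\rceil=d_2+1,$$
contrary to Lemma \ref{num} iii).

There remains $p=1/2$ and $\eta=-1/4$. Then $\ord\zeta_+=-1$,
$\ord\zeta_-=0$, and $\gamma$ is regular. So $m_+/x$ and $m_-$ are coordinates
on $\cW$ near $z$. Put
$$i(m)=2o(m)-\tfrac12=\min\big(2\ord(m_+/x)+1,\ 2\ord m_-\big).$$
The two sequences show that $i(m)\not\equiv2\bmod3$ on $V$. By the splitting of
$\cW$, the values of $i$ on $W$ are the numbers $2j$ with $0\le j<d'$ and
$2j+1$ with $0\le j<d''$, where $(d',d'')$ is a permutation of $(d_1,d_2)$. Counting
those congruent to $2$ gives
$$c\ge\Big\lfloor\frac{d'+1}3\Big\rfloor+\Big\lfloor\frac{d''}3\Big\rfloor
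\ge\frac{d-3}3 .$$
So $u\le2c+3$, contrary to Lemma \ref{num} ii).
\hfill$\Box$

\section{Proof of the classification}

Under a constant M\"obius transformation of $\ph$, the functions $\gamma$,
$\zeta$ and $w$ transform like coefficients of vector fields. So $\gamma$,
$\Delta$ and $R$ are rational sections of $\cO(2)$, $\cO(4)$ and $\cO(6)$.
Orders at $\infty$ are understood in this sense.

For $z\notin Z$ the operator $\Gamma+\dot z$ preserves the stalk of $\cK$, so its
characteristic polynomial is regular at $z$. With Prop.\ \ref{local} this shows that
$\gamma$ and $\Delta$ have no poles. Since $k$ is differentially closed, there is a M\"obius transform of
$\ph$ over $k$ that is killed by $\delta-\gamma\pa$. Taking it as the new
coordinate replaces $n$ by $n-\gamma m$. {\em We therefore assume $\gamma=0$.}
We call $z$ {\em stationary} if $\dot z=0$ and $\Delta(z)=0$.

\begin{Lemma}\label{moving}
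If $z$ is not stationary, then $z\notin Z$ and $R$ is regular at $z$. Either $z$
is unramified, or it is simply ramified, $\Delta(z)\ne0$ and $R(z)=\dot z^3$,
$\Delta(z)=\dot z^2$.
\end{Lemma}

\noindent{\bf Proof:}
We have $z\notin Z$ by Prop.\ \ref{local}, so $\Gamma+\dot z$ maps holomorphic
forms to regular functions. At a totally ramified point it would raise orders,
so its eigenvalues $\dot z\pm w$ would vanish and $z$ would be stationary. In the
other cases its matrix on the sheets is regular, hence so are $\zeta$ and $R$.
At a simple ramification point $P$ the number \eqref{speed} is zero. So
$-\dot z=\zeta(P)$ is a double root of the equation of $\zeta$ at $z$. This
gives the two equalities, and $\Delta(z)\neq0$ because $z$ is not stationary.
\hfill$\Box$

\medskip
We now put
$$X_\pm=R\mp w^3,\qquad E=X_+X_-=R^2-\Delta^3,\qquad D_\pm=\delta\pm w\pa,
\qquad\Psi=\log(X_+/X_-).$$
Up to a constant, $E$ is the discriminant of $\zeta$. Define
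$\kappa_0,\kappa_1\in F$ by $\kappa_0\pm\kappa_1w=D_\pm\log X_\pm$. Explicitly,
\begin{equation}\label{kappa}
2\kappa_0=\delta\log E+w\,\pa\Psi,\qquad
2\kappa_1=\pa\log E+w^{-1}\delta\Psi .
\end{equation}
Near $z$ we have
\begin{equation}\label{kloc}
\kappa_0\pm\kappa_1w=\delta_z\log X_\pm+(\pm w-\dot z)\,\pa\log X_\pm ,
\end{equation}
where the first term on the right has order $\ge0$. The rational $1$-form
$$\Omega=2(\pa\kappa_0-\delta\kappa_1)\,d\ph
=\big(\pa(w\,\pa\Psi)-\delta(w^{-1}\delta\Psi)\big)\,d\ph$$
is invariant under constant M\"obius transformations. Let $b_z\in\{0,1,2\}$ be
the total ramification over $z$. We have
\begin{equation}\label{sums}
\sum_zb_z=2g+4,\qquad\sum_z\ord_zE=12,\qquad\sum_z\rho_z=\rho\ge1,\qquad
g\ge2\rho+3,
\end{equation}
the last by \eqref{hyp2}. Where $R$ is regular, $\ord_zE-b_z$ is even and non-negative.

\medskip\noindent{\it Step 1: $\Omega=0$.} We claim that for all $z$
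\begin{equation}\label{claim}
\ord_z\Omega\ge b_z-3\rho_z-\ord_zE .
\end{equation}
By \eqref{sums} the right hand sides add up to $2g-8-3\rho\ge\rho-2>-2$. A
non-zero rational $1$-form on $\PP^1$ has degree $-2$, so the claim implies
$\Omega=0$. Put $a=\ord_z\Delta\le4$.

Let $z$ be non-stationary. There are three possibilities.
\begin{itemize}
\item $E(z)\ne0$. The identity
$$\kappa_0+\kappa_1w=E^{-1}(R-w^3+2w^3)
\big(\delta R-\tfrac32\Delta\pa\Delta+w(\pa R-\tfrac32\delta\Delta)\big)$$
shows that the $\kappa_i$ are regular, and $b_z=0$.
\item $E(z)=0$ and $a=0$. Choose the sign of $w$ with $X_+(z)=0$. If $z$ is
ramified, then $\dot z=w(z)$ by Lemma \ref{moving}, and the $\kappa_i$ are
regular by \eqref{kloc}. Otherwise $b_z=0$ and $\ord_zE\ge2$, while the $\kappa_i$
have at most simple poles and $\ord_z\Omega\ge-2$.
\item $E(z)=0$ and $a>0$. Then $z$ is unramified, and $\zeta_+$ and $\zeta_-$ both
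vanish at $z$. So $E=(\zeta_+^3-\zeta_-^3)^2/4$ has order at least $6$. By
\eqref{kloc} we have $\ord\kappa_0\ge-1$ and $\ord\kappa_1\ge-1-a/2$, so
$\ord_z\Omega\ge-4$.
\end{itemize}
In each case \eqref{claim} holds.

Let $z$ be stationary, so that $a\ge1$ and $\delta=\delta_z$. Suppose first that
$\ord R\ge3a/2$. Then $\ord E\ge3a$. The element $w\,\pa\Psi$ of $F$ has order
$\ge-1/2$, so it is regular. Hence $\ord\Omega\ge-a/2\ge2-3a$, which proves
\eqref{claim}.

Suppose now that $\ord R<3a/2$. Then $\ord E=2\ord R$, and $\Psi=-2w^3/R+\cdots$
has the positive order $3a/2-\ord R$. Therefore
$$\ord\Omega\ge\ord\Psi+\min(a/2-2,\,-a/2)\ge-\ord R .$$
It remains to show that
\begin{equation}\label{rhoz}
3\rho_z\ge b_z-\ord_zR .
\end{equation}
We have $\eta<0$ and $\ord\zeta_+=\frac13\ord R$, and for $m\in\cW$ the function
$\zeta_+m_+$ is regular. If $z$ is unramified, this imposes at least
$-\ord\zeta_+$ conditions. If $z$ is totally ramified, the least order of $m_+$
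on $\cK$ is at most $-1/3$, and a regular $\zeta_+m_+$ has order at least
$1/3$. So there are at least $2/3-\ord\zeta_+$ conditions. This proves
\eqref{rhoz}, and with it Step 1.

\medskip\noindent{\it Step 2: $\Delta$ has two stationary double zeros.}
Let $r_z$ be the residue of $\kappa_1d\ph$ at $z$, where at $\infty$ we form
$\kappa_1$ with the coordinate $1/\ph$. Since $w^{-1}\delta\Psi\,d\ph$ is an
invariantly defined rational $1$-form, \eqref{kappa} gives $\sum r_z=6$. Put
$$\beta_z=\ord_zE-b_z+4\rho_z,\qquad\text{so that}\qquad
\sum_z\beta_z=8-2g+4\rho\le2 .$$
We show that, unless $z$ is a stationary multiple zero of $\Delta$, the
function $R$ is regular at $z$ and $r_z$ is a rational number with $r_z\le\beta_z$.

Let $z$ be non-stationary. There is nothing to prove unless $\kappa_1$ has a pole, say of
order $j\ge1$. Then $z$ is unramified by Step 1. The equation $\Omega=0$ reads
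$\delta_z\kappa_1=\pa(\kappa_0+\dot z\kappa_1)$. So $\kappa_0+\dot z\kappa_1$ has
a pole of order at most $j-1$. By \eqref{kloc} the same holds for
$(\pm w-\dot z)(\kappa_1-\pa\log X_\pm)$. For at least one sign the first factor
is a unit. We conclude that $j=1$ and
\begin{equation}\label{res}
r_z=\ord_zX_\pm\quad\text{for each sign with}\quad\dot z\ne\pm w(z).
\end{equation}
In particular $r_z\le\ord_zE=\beta_z$.

Let $z$ be a stationary simple zero of $\Delta$. The element
$w^{-1}\delta\Psi$ of $F$ has order $\ge-1/2$, so $r_z=\frac12\ord_zE$. If
$\ord R\ge2$, then $r_z=3/2$, $b_z=1$ and $\beta_z\ge2$. Otherwise
$\sigma=\ord\Psi=3/2-\ord R$ is positive. The coefficient of $x^{\sigma-3/2}$ in
$\Omega$ is a non-zero multiple of $\sigma(\sigma-1/2)$, so $\ord R=1$. Then $r_z=1$
and $b_z=2$, and \eqref{rhoz} gives $\rho_z\ge1$ and $\beta_z\ge4$.

If $R$ had no pole, we would have $\sum\beta_z\ge4\rho>2$. So $R$ has a pole at
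some point $z_0$, which must be a stationary multiple zero of $\Delta$. There
$w^{-1}\delta\Psi$ is regular, and $r_{z_0}=\ord_{z_0}R$. If $z_0$ were the only
stationary multiple zero, then \eqref{rhoz} would give
$$6=\sum r_z\le r_{z_0}+2-\beta_{z_0}
=2-\ord_{z_0}R+b_{z_0}-4\rho_{z_0}\le2 ,$$
which is absurd.

\medskip\noindent{\it Step 3: The equation of $C$.}
Stationary points lie in $\PP^1(\CC)$. So by a constant transformation we
may assume that $z_0=\infty$ and $w=\alpha\ph$ with $\alpha\in k^*$. By Lemma
\ref{moving}, $R=\sum R_j\ph^j$ is a Laurent polynomial. The operators $D_\pm$
do not lower orders at $0$ and $\infty$, so the functions $D_\pm\log X_\pm$ are
regular there. We show that they have no poles at all.

At $z\in k^*$ at most one of $X_+$ and $X_-$ vanishes. So a pole of
$D_+\log X_+$ is a pole of $\kappa_1$, and it is simple. By \eqref{res} it
satisfies $X_+(z)=0$ and $\dot z=-w(z)$. Since $z$ is unramified,
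$\ord_zX_+\ge2$. The same holds with the signs exchanged. Let $N_\pm$ be the
number of poles of $D_\pm\log X_\pm$, and consider the rational function
$$G=D_-\log(w^3/X_-).$$
It has exactly $N_-$ poles, all simple. From $X_--X_+=2w^3$ we get
$$D_-X_+-(D_-\log X_-)\,X_+=-2w^3G .$$
At a pole of $D_+\log X_+$ the operator $D_-=\delta_z+(-w-\dot z)\pa$ does not
lower orders, and $D_-\log X_-$ is regular. So $G$ has at least a double zero
there.

Suppose that $G=0$. Then $R/w^3$ is killed by $D_-$. Choose $\lambda\in k^*$
with $D_-(\lambda\ph)=0$. Then $R/w^3\in\CC(\lambda\ph)$. But $\xi=\zeta/w$
generates $L$ over $F$ and satisfies
\begin{equation}\label{xi}
\xi^3-3\xi=2R/w^3 ,
\end{equation}
so $C$ would be defined over $\CC$. Hence $G\ne0$ and $2N_+\le N_-$. By symmetry
$2N_-\le N_+$, and so $N_+=N_-=0$.

We have shown that $D_\pm X_\pm=c_\pm X_\pm$ with $c_\pm\in k$. For $j\ne3$ the
coefficient of $\ph^j$ gives $\delta R_j\pm\alpha jR_j=c_\pm R_j$. Subtracting,
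we find
$$(2\alpha j-c_++c_-)R_j=0 .$$
So $R=R_3\ph^3+R_j\ph^j$ for a single $j$, and $j>6$ because $R$ has a pole at
$\infty$. Put $N=j-3$. For a suitable multiple $y$ of $\ph$, equation \eqref{xi} becomes
$$y^N=\xi^3-3\xi-b,\qquad b\in k .$$
Here $b\notin\CC$, because $C$ is not defined over $\CC$. So the cubic has
distinct roots, and $C\cong C_{N,t}$ with $t\in k\smallsetminus\CC$. By the
Nullstellensatz such a $t$ and such an isomorphism already exist over the
algebraic closure of $\CC(B)$.

This proves the main implication of Theorem \ref{class}, apart from the list of values of
$N$.

\section{Invariants of the cyclic families}

The computation of $u$ below is standard, compare \cite{CD16} and \cite{Lu19}.

\begin{Lemma}\label{cyclic}
Let $f$ have geometric generic fibre $C_{N,t}$ with $t$ non-constant. Then
$u=2N/3-1$ if $3\mid N$, and $u=2\lfloor N/3\rfloor$ otherwise. Moreover
$q_f$ is at most the sum of the numbers $1,2,2,4$ corresponding to those of
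$3,4,6,10$ that divide $N$.
\end{Lemma}

\noindent{\bf Proof:}
A finite base change preserves $u$ and does not decrease $q_f$. So we may
assume that $f$ is birational to a pullback of the family $C_{N,t}$. For $0<j<N$ let $H_j\subset H^1$
be the eigenspace of the cyclic group with the character of $y^{-j}$. Its
$(1,0)$-part has the basis $x^iy^{-j}dx$ with $0\le i<3j/N-1$, and
$\overline{H}_j=H_{N-j}$.

For $j/N\ge2/3$ the space $H_j$ is of type $(1,0)$ and hence lies in the flat part. It has
dimension two, except that the dimension is one for $j/N=2/3$. For $1/3<j/N<2/3$ the $(1,0)$-part is
spanned by $y^{-j}dx$, and this line is not flat. Indeed, the
Kodaira--Spencer class pairs $y^{-j}dx$ with $y^{j-N}dx$ to a non-zero multiple
of the residue of $dx/(x(x-1)(x-t))$ at $x=t$. The flat part is stable under the
cyclic group, and the formula for $u$ follows.

The fixed part is a rational sub-Hodge structure, stable under the cyclic
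group, and it involves no $H_j$ with $1/3<j/N<2/3$. The set of characters
occurring in it is stable under Galois conjugation. So if a character of order
$N'$ occurs, then no integer prime to $N'$ lies strictly between $N'/3$ and $2N'/3$.
This excludes $N'=2$. It also excludes odd $N'>3$, multiples $N'>4$ of $4$, and
$N'>10$ with $N'\equiv2\bmod4$, as one sees from the integers $(N'-1)/2$,
$N'/2-1$ and $N'/2-2$ respectively. There remain $N'=3,4,6,10$. The
corresponding isogeny factors of the Jacobian have dimensions $1,2,2,4$.
\hfill$\Box$

\medskip\noindent{\bf Proof of Thm.\ \ref{class} and Thm.\ \ref{xiao}:}
If $u>g/2+1$, then \eqref{hyp} holds, and the geometric generic fibre is some
$C_{N,t}$ by \S4. For these families Lemma \ref{cyclic} gives $u\le(2g+1)/3$, and
it shows that $u>g/2+1$ exactly if $N\in\{9,10\}$ or $N\ge12$. It also gives the
following bounds.
$$\begin{array}{c|cccc}
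N&9&10&12,\dots,19&\ge20\\\hline
g&7&9&\ge10&\ge18\\
q_f&\le1&\le4&\le5&\le9
\end{array}$$
So $q_f\le g/2$ in all these cases, which proves Theorem \ref{class}. In all
other cases $q_f\le u\le g/2+1$, and Theorem \ref{xiao} follows.
\hfill$\Box$

\medskip\noindent{\bf Proof of Cor.\ \ref{cor}:}
We use three known bounds for non-isotrivial fibrations. We have $u\le g-c_f$, and
$u\le4$ for plane quintics, where $g=6$ (\cite{GST19}, Theorem 1.3, extending
\cite{BGN18} and \cite{FNP18}). For hyperelliptic fibres $u\le(g+1)/2$
(\cite{GST19}, (U4), based on \cite{Ca98}).

A curve of Clifford index at most one is hyperelliptic, trigonal or a plane
quintic. So the first assertion follows from Theorem \ref{xiao}. Suppose that
$g\ge5$ and $u\ge g-1$. Then $c_f\le1$, and the bounds just quoted leave only
trigonal fibres. As $g-1>g/2+1$, Theorem \ref{class} gives $g-1\le(2g+1)/3$, a
contradiction. Finally, an isotrivial fibration that is not birational to a
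product satisfies $q_f\le(g+1)/2$ (\cite{Se96}). So the last assertion holds
for these too.
\hfill$\Box$

\begin{Rem}{\rm
The locus of fixed parts introduced at the end of \cite{Mo02} is therefore
empty for $g\ge5$. We have not determined it for $g=4$, where \eqref{hyp} fails.
For a pencil of degree greater than three, the pairs $(m,n)$ still span an
isotropic subspace. However, the spectral curve of $\Gamma$ is then no longer a
double cover, and we have no substitute for Lemma \ref{num} or for the form
$\Omega$. It would be interesting to know whether every family with $u>g/2+1$
owes this excess to automorphisms of its fibres, as it does in the trigonal case.}
\end{Rem}

\begin{thebibliography}{BGN18}
\bibitem[AP16]{AP16} A.~Albano, G.~P.~Pirola, {\em Dihedral monodromy and Xiao
fibrations}, Ann. Mat. Pura Appl. 195 (2016); arXiv:1406.6308.
\bibitem[BGN18]{BGN18} M.~\'A.~Barja, V.~Gonz\'alez-Alonso, J.~C.~Naranjo,
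{\em Xiao's conjecture for general fibred surfaces}, J. Reine Angew. Math. 739
(2018), 297--308.
\bibitem[BPZ]{BPZ} V.~Beorchia, G.~P.~Pirola, F.~Zucconi, {\em Trigonal
deformations of rank one and Jacobians}, arXiv:1812.09248.
\bibitem[Ca98]{Ca98} J.-X.~Cai, {\em Irregularity of certain algebraic fiber
spaces}, Manuscripta Math. 95 (1998), 273--287.
\bibitem[CD16]{CD16} F.~Catanese, M.~Dettweiler, {\em Vector bundles on curves
coming from variation of Hodge structures}, Internat. J. Math. 27 (2016);
arXiv:1505.05064.
\bibitem[CP95]{CP95} A.~Collino, G.~P.~Pirola, {\em The Griffiths infinitesimal
invariant for a curve in its Jacobian}, Duke Math. J. 78 (1995), 59--88.
\bibitem[FNP18]{FNP18} F.~F.~Favale, J.~C.~Naranjo, G.~P.~Pirola, {\em On the
Xiao conjecture for plane curves}, Geom. Dedicata 195 (2018), 193--201.
\bibitem[GST19]{GST19} V.~Gonz\'alez-Alonso, L.~Stoppino, S.~Torelli, {\em On
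the rank of the flat unitary summand of the Hodge bundle}, Trans. Amer. Math.
Soc. 372 (2019); arXiv:1709.05670.
\bibitem[Lu19]{Lu19} X.~Lu, {\em Family of curves with large unitary summand in
the Hodge bundle}, Math. Z. 291 (2019).
\bibitem[Mo02]{Mo02} M.~M\"oller, {\em Maximally irregularly fibred surfaces of
general type}, arXiv:math/0209120.
\bibitem[Pi92]{Pi92} G.~P.~Pirola, {\em On a conjecture of Xiao}, J. Reine
Angew. Math. 431 (1992), 75--89.
\bibitem[PT20]{PT20} G.~P.~Pirola, S.~Torelli, {\em Massey products and Fujita
decompositions on fibrations of curves}, Collect. Math. 71 (2020), 39--61.
\bibitem[Se96]{Se96} F.~Serrano, {\em Isotrivial fibred surfaces}, Ann. Mat.
Pura Appl. 171 (1996), 63--81.
\bibitem[Vo18]{Vo18} C.~Voisin, {\em Chow rings and gonality of general abelian
varieties}, Ann. H. Lebesgue 1 (2018), 313--332.
\bibitem[Xi87a]{Xi87a} G.~Xiao, {\em Fibered algebraic surfaces with low
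slope}, Math. Ann. 276 (1987), 449--466.
\bibitem[Xi87b]{Xi87b} G.~Xiao, {\em Irregularity of surfaces with a linear
pencil}, Duke Math. J. 55 (1987), 597--602.
\end{thebibliography}

\end{document}
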